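\documentclass[letterpaper,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\RH}{\mathbf{RH}_\infty}
\newcommand{\ip}[2]{\operatorname{Re}\langle #1,#2\rangle}
\newcommand{\rlin}{r_{\mathrm{lin}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title{Nonlinear multipliers for plug-and-play stability of multivariable networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A linear network is known to be stable, whatever its size and topology, if its components become strictly passive after multiplication by one common matrix. For multivariable components it has been open whether a test on individual components can be necessary as well as sufficient. This paper gives such a test. We prove that a library of components is robustly stable on all finite networks if and only if, at each frequency, the components are passive with respect to one common nonlinear multiplier, and one line is stable on its own. The multiplier is a homogeneous map on the voltage space of a single node, and its best margin equals the stability radius of the whole family of networks. For devices and lines it can be taken polynomial up to a radial factor, which gives a complete hierarchy of semidefinite programs. Linear multipliers give the exact radius when three-winding transformers are admitted. Without transformers they can fail altogether, already for two-input two-output devices.
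\end{abstract}

\section{Introduction}

A central problem in the control of large networks is to write a specification for single components that makes every network assembled from them stable. Such a guarantee is called scale-free, or plug-and-play. The classical specification is passivity, which works because of Tellegen's theorem \cite{tellegen}. It has been relaxed by means of dissipativity \cite{moylan} and of frequency-dependent multipliers \cite{lestas,pates}.

The multivariable case is now of particular interest, because a grid-connected power converter is described by a $2\times2$ admittance that is usually not passive. Decentralized certificates for such devices have been built from gains and phases \cite{huang24}, from Davis--Wielandt shells and scaled relative graphs (see the survey \cite{huang26}), and from frequency-wise quadratic constraints \cite{hallinan}. In \cite{vorobev}, the admittance matrix is multiplied by a nonsingular matrix and positivity is then required component by component. A semidefinite search for certificates is developed in \cite{gorbunov}. All of these are sufficient conditions based on quadratic forms. Exact criteria are available for special models, but the gap between necessary and sufficient conditions is open in general \cite{bacic}; see also \cite{peng} on the limits of certificates that use restricted information. It is therefore natural to ask whether the multiplier test is necessary for plug-and-play stability and, if it is not, what the exact test is.

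This paper answers both questions for robust stability. We consider a library of multivariable components, any of which may be used any number of times, with any positive rating, in any topology. We show that the smallest perturbation of the components that destabilizes some network equals the best margin of one \emph{nonlinear} multiplier (Theorems~\ref{thm:main} and~\ref{thm:lti}). The multiplier acts on the voltage of a single node and does not depend on the network. The new part is necessity: stability of each finite network separately, with no uniform estimate assumed, forces a single continuous and homogeneous certificate for all of them. For devices and lines the certificate can be found by semidefinite programming (Theorem~\ref{thm:poly}). We also determine what linear multipliers measure, namely the stability radius of networks that may contain three-winding transformers (Theorem~\ref{thm:linear}).

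The closest earlier converse results concern a loop of two subsystems. Stability against all passive environments forces passivity \cite{colgate,khong}, and robust well-posedness is equivalent to the existence of a quadratic separator \cite{iwasaki}. For two matrices under an arbitrary positive gain, the separator reduces to a linear multiplier \cite{ballantine,ringh}. A separator for a whole network, however, is an object whose size grows with the network. Non-quadratic certificates are also familiar on the sufficiency side. Contraction in a non-Euclidean norm rules out diffusive instability \cite{aminzare}, and the positivity of a graph Laplacian against a monotone map underlies the multipliers of \cite{willems,zames}. Our necessity proof uses the rigidity of $\delta$-monotone maps discovered by Kovalev \cite{kovalev} and a common eigenvector argument in the manner of Krein and Rutman \cite{krein}.

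The paper is organized as follows. Section~\ref{sec:back} defines libraries and their stability radius and collects two tools. Section~\ref{sec:const} treats constant elements, and Section~\ref{sec:lti} extends the result to linear time-invariant (LTI) elements. Section~\ref{sec:ex} gives an example that only nonlinear multipliers can certify, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendix.

\section{Background and notation}\label{sec:back}

\paragraph*{Notation}
The imaginary unit is $j$. We write $\langle u,v\rangle=u^*v$, $|u|$ for the Euclidean norm, and $\|\cdot\|$ for the spectral norm. A matrix $A$ is strictly accretive if $A+A^*$ is positive definite. The number $m\ge1$ of channels at a node is fixed. For a real matrix $B$ with $k$ columns and $x=(x_1,\dots,x_k)\in(\C^m)^k$, we abbreviate $(B\otimes I_m)x$ to $Bx$. A map $\xi:\C^m\to\C^m$ acts on such tuples blockwise, so that $\xi(x)=(\xi(x_1),\dots,\xi(x_k))$. Its real derivative at a point $x\in\C^m$ is $D\xi(x)$. The set of stable, proper, real-rational transfer matrices is $\RH$.

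\subsection{Libraries and networks}

An \emph{element} is a pair $(B,Z)$ with $0\ne B\in\R^{q\times k}$ and $Z\in\C^{qm\times qm}$. It has $k$ terminals. At terminal voltages $x\in(\C^m)^k$ its branch voltage is $Bx$, and it draws the currents $B^TZBx$. The main examples are:
\begin{itemize}
\item a \emph{device}, $B=1$, whose admittance we denote by $Y$;
\item a \emph{line}, $B=(1,-1)$;
\item a line behind a \emph{tap transformer}, $B=(t,-1)$ with $0<t\ne1$;
\item a line behind a \emph{three-winding transformer}, $B=(1,1,-1)$.
\end{itemize}
A \emph{library} $\cL$ is a set of elements in which finitely many matrices $B$ occur, each with a compact set of admittances $Z$. We always assume that $\cL$ contains a line, and we denote the admittance of one fixed line by $Z_0$.

A \emph{network built from $\cL$} has nodes $1,\dots,n$ and a finite list of elements $(B_e,Z_e)\in\cL$ with weights $w_e>0$. Each terminal is attached to a node or to the ground, which has voltage zero. If $x\in(\C^m)^n$ lists the node voltages, then the branch voltage of element $e$ is $C_ex$ for a real matrix $C_e$ with $n$ columns. The admittance matrix of the network is
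\begin{equation}\label{eq:M}
M=\sum_e w_e\,(C_e^T\otimes I_m)\,Z_e\,(C_e\otimes I_m).
\end{equation}
For instance, one device per node and a single type of line give $M=\diag(w_iY_i)+L\otimes Z_0$, where $L$ is a weighted graph Laplacian. The network is \emph{grounded} if $\bigcap_e\ker C_e=\{0\}$, and \emph{singular} if $M$ is singular.

Let $\cL_\epsilon=\{(B,Z+\Delta):(B,Z)\in\cL,\ \|\Delta\|\le\epsilon\}$. The \emph{plug-and-play radius} $r(\cL)$ is the infimum of those $\epsilon\ge0$ for which some grounded network built from $\cL_\epsilon$ is singular. Different copies of an element may be perturbed differently. A single line from a node to the ground shows that $r(\cL)\le\|Z_0\|$, and that $Z_0$ is invertible if $r(\cL)>0$.

\begin{lemma}\label{lem:ground}
Let $0\le\epsilon<r(\cL)$. In any network built from $\cL_\epsilon$, grounded or not, $Mx=0$ implies $C_ex=0$ for all $e$.
\end{lemma}

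\begin{proof}
Let $N=\bigcap_e\ker C_e\subset\R^n$, and choose a set $J$ of nodes such that restriction to $J$ maps $N$ bijectively onto $\R^J$. By subtracting an element of $N\otimes\C^m$ we may assume that $x$ vanishes on $J$. This changes neither $Mx$ nor any $C_ex$. Identifying the nodes in $J$ with the ground gives a grounded network, whose admittance matrix annihilates the remaining part of $x$. Hence $x=0$.
\end{proof}

\subsection{Linear multipliers}

Suppose that $\cL$ consists of devices and lines, and that $H^*Z$ is strictly accretive for all their admittances $Z$ and one matrix $H$. Then $(I_n\otimes H)^*M$ is strictly accretive for every grounded network, so that $M$ is invertible. This is the linear multiplier test. For two matrices it has the following converse, which rests on \cite{ballantine}.

\begin{proposition}[{\cite[Prop.~III.1]{ringh}}]\label{prop:two}
Let $A_1,A_2\in\C^{m\times m}$ be invertible. There is an invertible $H$ such that $HA_1$ and $H^*A_2$ are strictly accretive if and only if $A_1A_2$ has no eigenvalue in $(-\infty,0]$.
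\end{proposition}

\subsection{Monotone maps}

Let $0<\delta\le1$ and $F\subset\C^m$. A map $\eta:F\to\C^m$ is \emph{$\delta$-monotone} if, for all $x,y\in F$,
\[
\ip{\eta(x)-\eta(y)}{x-y}\ge\delta\,|\eta(x)-\eta(y)|\,|x-y|.
\]
Kovalev \cite{kovalev} proved that nonconstant $\delta$-monotone maps on the whole space are quasisymmetric. We need a version that uses only finitely many points, and we prove it directly.

\begin{lemma}\label{lem:mono}
Let $0<\delta\le1$.
\begin{enumerate}[(i)]
\item For each $R>0$ there is a constant $K=K(\delta,R)$ with the following property. If $a\ne b$ and $|y-a|\le R|b-a|$, then there is a finite set $F\ni a,b,y$ such that every $\delta$-monotone map $\eta$ on $F$ satisfies
\[
|\eta(y)-\eta(a)|\le K|\eta(b)-\eta(a)|.
\]
\item A nonconstant $\delta$-monotone map on $\C^m$ is injective and continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:mono}.
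\end{proof}

\section{Multipliers for constant elements}\label{sec:const}

In this section the elements are constant, and should be thought of as frequency responses at one frequency. We first give the exact test, then make it computable, and finally compare it with the linear test.

\subsection{Nonlinear multipliers and the plug-and-play radius}

A \emph{multiplier with exponent $p>1$} is a continuous injective map $\xi:\C^m\to\C^m$ such that
\begin{equation}\label{eq:hom}
\xi(cx)=c\,|c|^{p-2}\,\xi(x),\qquad 0\ne c\in\C .
\end{equation}
In particular $\xi(0)=0$. Invertible linear maps are multipliers with exponent $2$. We say that $\xi$ has \emph{margin $\epsilon$} for $\cL$ if
\begin{equation}\label{eq:margin}
\ip{B\xi(x)}{ZBx}\ge\epsilon\,|B\xi(x)|\,|Bx|
\end{equation}
for all $(B,Z)\in\cL$ and all terminal voltages $x$. For a device and for a line, \eqref{eq:margin} reads
\begin{align*}
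\ip{\xi(x)}{Yx}&\ge\epsilon\,|\xi(x)|\,|x|,\\
\ip{\xi(x)-\xi(y)}{Z(x-y)}&\ge\epsilon\,|\xi(x)-\xi(y)|\,|x-y|.
\end{align*}
Thus devices are passive and lines are incrementally passive, when power is measured with $\xi(x)$ in place of the voltage $x$.

\begin{lemma}\label{lem:ker}
Let $\xi$ be a multiplier with margin $\epsilon>0$ for $\cL$, and let $(B,Z)\in\cL$. Then $Bx=0$ if and only if $B\xi(x)=0$.
\end{lemma}

\begin{proof}
Let column $i$ of $B$ be $b\ne0$, and fix a unit vector $u\in\C^m$. If $Bx=0$, replace $x_i$ by $x_i\pm tu$ in \eqref{eq:margin}, divide by $t$, and let $t\downarrow0$. This gives
\[
\pm\ip{B\xi(x)}{Z(b\otimes u)}\ge\epsilon\,|B\xi(x)|\,|b|
\]
for both signs, so $B\xi(x)=0$.

Conversely, let $B\xi(x)=0$. By invariance of domain, $\xi$ is a homeomorphism onto an open set. For small $t$ we may therefore replace $x_i$ by $\xi^{-1}(\xi(x_i)\pm tu)$. The same limit gives $\pm\ip{b\otimes u}{ZBx}\ge\epsilon|b|\,|Bx|$, so $Bx=0$.
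\end{proof}

The following is our main result.

\begin{theorem}\label{thm:main}
For a library $\cL$ and $\epsilon>0$, the following are equivalent:
\begin{enumerate}[(i)]
\item $r(\cL)\ge\epsilon$;
\item there is a multiplier with margin $\epsilon$ for $\cL$.
\end{enumerate}
In particular, if $r(\cL)>0$, then $r(\cL)$ is the largest margin of a multiplier.
\end{theorem}

\begin{proof}
Assume (ii), and take a grounded network built from $\cL_{\epsilon'}$ with $\epsilon'<\epsilon$. Since $\xi(0)=0$, the vector $C_e\xi(x)$ is obtained by applying $\xi$ and then $B_e$ to the terminal voltages of $e$. By \eqref{eq:M} and \eqref{eq:margin},
\begin{equation}\label{eq:tell}
\ip{\xi(x)}{Mx}\ge(\epsilon-\epsilon')\sum_e w_e\,|C_e\xi(x)|\,|C_ex|.
\end{equation}
If $Mx=0$, then every term on the right vanishes. Lemma~\ref{lem:ker} gives $C_ex=0$ for all $e$, and so $x=0$. This proves (i). The implication from (i) to (ii) is proved in Appendix~\ref{app:main}.
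\end{proof}

The definition of $r(\cL)$ involves no bound on $M^{-1}$. Nevertheless, a bound that is independent of the network follows.

\begin{corollary}\label{cor:lp}
If $r(\cL)>0$, then there are $p\in(1,\infty)$ and $K<\infty$ with the following property. In every network built from $\cL$ in which each node $i$ carries a device, of weight $w_i$, the equations $(Mx)_i=w_if_i$ imply
\[
\Big(\sum_i w_i|x_i|^p\Big)^{1/p}\le K\Big(\sum_i w_i|f_i|^p\Big)^{1/p}.
\]
\end{corollary}

\begin{proof}
Take a multiplier with margin $r=r(\cL)$ and exponent $p$. There are $a,b>0$ with $a|x|^{p-1}\le|\xi(x)|\le b|x|^{p-1}$ on $\C^m$. Keeping only the devices in \eqref{eq:tell}, with $\epsilon'=0$, gives
\[
ra\sum_i w_i|x_i|^p\le b\sum_i w_i|x_i|^{p-1}|f_i|.
\]
H\"older's inequality yields the claim with $K=b/(ra)$.
\end{proof}

\subsection{Polynomial multipliers}

Let $\mathcal P_d$ be the finite-dimensional space of polynomial maps $\C^m\to\C^m$ that are homogeneous of degree $d+1$ in $x$ and of degree $d$ in $\bar x$. For $P\in\mathcal P_d$ and $p>1$, the map
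\begin{equation}\label{eq:zeta}
\zeta(x)=|x|^{p-2-2d}P(x),\qquad\zeta(0)=0,
\end{equation}
satisfies \eqref{eq:hom}. At a unit vector $x$ we have $\zeta(x)=P(x)$ and
\begin{equation}\label{eq:Dzeta}
D\zeta(x)v=DP(x)v+(p-2-2d)\,\ip{x}{v}\,P(x).
\end{equation}

\begin{theorem}\label{thm:poly}
Let $\cL$ consist of devices and lines, and let $\epsilon\ge0$. The following are equivalent:
\begin{enumerate}[(i)]
\item $r(\cL)>\epsilon$;
\item there are a rational $p>1$, an integer $d\ge0$ and $P\in\mathcal P_d$ such that the map \eqref{eq:zeta} satisfies
\begin{subequations}\label{eq:poly}
\begin{align}
\ip{\zeta(x)}{Yx}&>\epsilon\,|\zeta(x)|,\label{eq:polyY}\\
\ip{D\zeta(x)v}{Zv}&>\epsilon\,|D\zeta(x)v|\label{eq:polyZ}
\end{align}
\end{subequations}
for all devices $Y$, all lines $Z$, and all unit vectors $x,v$.
\end{enumerate}
\end{theorem}

\begin{proof}
See Appendix~\ref{app:poly}.
\end{proof}

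\begin{remark}
Let $\cL$ be finite and $\epsilon=0$. By \eqref{eq:Dzeta}, for fixed $p$ and $d$ the conditions \eqref{eq:poly} ask that finitely many real polynomials, which depend linearly on $P$, be positive on a product of two spheres. After scaling $P$ we may ask that they exceed $1$. By Putinar's theorem \cite{putinar}, a polynomial that is positive on this set is a sum of squares modulo $|x|^2-1$ and $|v|^2-1$. Hence $r(\cL)>0$ if and only if one member of an explicit countable list of semidefinite programs is feasible. The list is indexed by $p$, $d$ and the degree of the squares, and its members with $p=2$, $d=0$ search for a linear multiplier.
\end{remark}

\subsection{When linear multipliers suffice}

Let $\rlin(\cL)$ be the supremum of the margins of linear multipliers, with the value $0$ if none has a positive margin. By Theorem~\ref{thm:main}, $\rlin(\cL)\le r(\cL)$.

\begin{theorem}\label{thm:linear}
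Let $\cL$ consist of devices and lines.
\begin{enumerate}[(i)]
\item If $\cL'$ is $\cL$ together with the three-winding element $((1,1,-1),Z_0)$, then $\rlin(\cL)=r(\cL')$.
\item If $\cL''$ is $\cL$ together with a tap element $((t,-1),Z_0)$, then $r(\cL'')\ge\epsilon>0$ if and only if $\cL$ has a multiplier with margin $\epsilon$ and exponent $2$.
\item If $m=1$, or if $\cL$ contains only lines, then $\rlin(\cL)=r(\cL)$.
\item If $\cL$ consists of one device and one line, then $r(\cL)>0$ implies $\rlin(\cL)>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) For a linear multiplier, the inequality \eqref{eq:margin} for the added element is the same as that for the line $Z_0$. Hence $\rlin(\cL)\le r(\cL')$. If $r(\cL')>0$, take a multiplier $\xi$ with this margin for $\cL'$. Lemma~\ref{lem:ker} gives $\xi(x)+\xi(y)=\xi(x+y)$. A continuous additive map with $\xi(jx)=j\xi(x)$ is complex linear, so $\rlin(\cL)\ge r(\cL')$.

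(ii) For a multiplier with positive margin for $\cL''$, Lemma~\ref{lem:ker} gives $\xi(tx)=t\xi(x)$, and so $p=2$. Conversely, if $p=2$, then \eqref{eq:margin} for the tap element at $(x,y)$ is \eqref{eq:margin} for the line $Z_0$ at $(tx,y)$. Now apply Theorem~\ref{thm:main}.

(iii) We may assume that $r=r(\cL)>0$. Let $m=1$, let $\xi$ have margin $r$, and put $h=\xi(1)\ne0$. Taking one terminal voltage equal to $1$ and the other, if any, equal to $0$ gives $\operatorname{Re}(\bar hZ)\ge r|h|$ for every admittance $Z$. So $x\mapsto hx$ has margin $r$.

If $\cL$ contains only lines, let $0<\epsilon<r$, take $\zeta$ from Theorem~\ref{thm:poly}, and put $A=D\zeta(x)$ for some unit vector $x$. Both $v\mapsto Av$ and $v\mapsto-jA(jv)$ satisfy the inequality \eqref{eq:polyZ}. So does their average, which is complex linear and is therefore a linear multiplier with margin $\epsilon$.

(iv) Networks with one node show that $Y+wZ_0$ is invertible for all $w\ge0$. Thus $Z_0^{-1}Y$ has no eigenvalue in $(-\infty,0]$. Proposition~\ref{prop:two} gives $H$ with $HZ_0^{-1}$ and $H^*Y$ strictly accretive. By congruence $Z_0^*H$ is strictly accretive, and hence so is $H^*Z_0$. So $x\mapsto Hx$ has a positive margin.
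\end{proof}

\begin{remark}
Conditions \eqref{eq:poly} show where nonlinearity helps. A line must be accretive with respect to the Jacobian $D\zeta(x)$ in every direction $v$. A device is tested only in the direction $v=x$, because $D\zeta(x)x=(p-1)\zeta(x)$. A linear multiplier has a constant Jacobian and cannot exploit this difference.
\end{remark}

\section{Multipliers for LTI elements}\label{sec:lti}

A \emph{dynamic library} $\cL$ is a finite set of pairs $(B,Z)$ with $Z\in\RH$ that contains a line $Z_0$. Strictly proper admittances of equal relative degree can be accommodated by first multiplying all of them by a common scalar Hurwitz polynomial. A grounded network is \emph{stable} if $M^{-1}\in\RH$. The radius $r(\cL)$ is the infimum of those $\epsilon$ for which some grounded network is unstable after perturbations $\Delta_e\in\RH$ of its admittances with $\|\Delta_e\|_\infty\le\epsilon$. We write $\cL(j\omega)$ for the constant library obtained by evaluation at $j\omega$.

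\begin{theorem}\label{thm:lti}
For a dynamic library $\cL$ and $\epsilon>0$, the following are equivalent:
\begin{enumerate}[(i)]
\item $r(\cL)\ge\epsilon$;
\item $Z_0^{-1}\in\RH$, and for every $\omega\in[0,\infty]$ there is a multiplier $\xi_\omega$ with margin $\epsilon$ for $\cL(j\omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main}, the multiplier $\xi_\omega$ exists if and only if $r(\cL(j\omega))\ge\epsilon$.

Assume (ii). Let $M$ be the matrix of a grounded network with $\|\Delta_e\|_\infty\le\epsilon'<\epsilon$, and put $M_\lambda=M+\lambda I_n\otimes Z_0$ for $\lambda\ge0$. This adds a line from every node to the ground. Hence $M_\lambda(j\omega)$ is invertible for all $\omega\in[0,\infty]$, and by conjugation for negative $\omega$ as well. By the argument principle, the number of zeros of $\det M_\lambda$ in the open right half-plane does not depend on $\lambda$. There are none when $\lambda>\|(I_n\otimes Z_0^{-1})M\|_\infty$. So $M^{-1}\in\RH$, and (i) holds.

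Assume (i). A single line to the ground is stable, so $Z_0^{-1}\in\RH$. Suppose that $r(\cL(j\omega))<\epsilon$ for some $\omega\in(0,\infty)$. Then a grounded network has a nonzero null vector $x$ at this frequency, for constant perturbations with $\|\Delta_e\|\le\epsilon'<\epsilon$. Only the action of $\Delta_e$ on $C_ex$ matters, so we may take $\Delta_e=a_eb_e^T$ with $|a_e||b_e|\le\epsilon'$.

We now use the standard interpolation from the converse of the small-gain theorem \cite[Ch.~9]{zhou}. Each entry of $a_e$ and $b_e$ is a real multiple of either $1$ or the value at $j\omega$ of an all-pass function $(\alpha-s)/(\alpha+s)$ with $\alpha>0$. This gives perturbations in $\RH$, of norm at most $\epsilon'$, for which $M(j\omega)$ is singular. That contradicts (i).

Thus $r(\cL(j\omega))\ge\epsilon$ on $(0,\infty)$. If every admittance of a constant library changes by at most $\gamma$ in norm, then by definition its radius changes by at most $\gamma$. The inequality therefore extends to $\omega=0$ and $\omega=\infty$.
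\end{proof}

\begin{remark}
No regularity of $\xi_\omega$ in $\omega$ is required, and the exponent may vary with $\omega$. A multiplier with margin $\epsilon$ at one frequency has any given smaller margin at all nearby frequencies. By compactness of $[0,\infty]$, finitely many multipliers certify any $\epsilon<r(\cL)$.
\end{remark}

\section{An example}\label{sec:ex}

Let $m=2$, and consider the four devices
\[
Y_{1,2}(s)=\begin{bmatrix}1&\frac{\pm1}{s+1}\\[2pt]0&\frac{s+1/5}{s+1}\end{bmatrix},\qquad
Y_{3,4}(s)=\begin{bmatrix}\frac{s+1/5}{s+1}&0\\[2pt]\frac{\pm1}{s+1}&1\end{bmatrix},
\]
where $Y_1$ and $Y_3$ carry the plus sign. The lines are $Z_0=I$, $\diag(1,\kappa)$ and $\diag(\kappa,1)$, with $\kappa=10^{-4}$. We show that this library has a positive radius, that it has no linear multiplier even if the last two lines are removed, and that it has no multiplier with exponent $2$.

\emph{The radius is positive.} Take $p=4$ and
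\[
\zeta_\tau(x)=(|x_1|^2x_1,\ |x_2|^2x_2)+\tau|x|^2x .
\]
On the imaginary axis, $|1/(s+1)|\le1$ and $(s+1/5)/(s+1)$ has real part at least $1/5$. Hence, for $x\ne0$ and $\omega\in[0,\infty]$,
\[
\ip{\zeta_0(x)}{Y_{1,2}(j\omega)x}\ge|x_1|^4-|x_1|^3|x_2|+\tfrac15|x_2|^4>0,
\]
because $a^3b\le a^4+\frac{27}{256}b^4$ for $a,b\ge0$. The other two devices follow by exchanging the coordinates. By compactness, \eqref{eq:polyY} holds with $\epsilon=0$ at all frequencies when $\tau$ is small.

For a line $Z=\diag(z_1,z_2)$, we have $\ip{D\zeta_\tau(x)v}{Zv}=f_0+\tau f_1$, where
\begin{align*}
f_0&=\textstyle\sum_i z_i\big(|x_i|^2|v_i|^2+2(\operatorname{Re}\bar x_iv_i)^2\big),\\
f_1&=|x|^2\langle v,Zv\rangle+2\,\ip{x}{v}\,\ip{x}{Zv}.
\end{align*}
On unit vectors $f_0\ge0$, with equality only if $x_1v_1=x_2v_2=0$. At those points $f_1=\langle v,Zv\rangle>0$. So $f_0+\tau f_1>0$ for all small $\tau>0$. By compactness, \eqref{eq:poly} holds with one $\epsilon>0$ at all frequencies. Theorems~\ref{thm:poly}, \ref{thm:main} and~\ref{thm:lti} now give $r(\cL)>0$.

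\emph{There is no linear multiplier.} Put $\omega=0$ and write $Y_i=Y_i(0)$. The vectors $u_1=(1,-2)$, $u_2=(1,2)$, $u_3=(-2,1)$ and $u_4=(2,1)$, regarded as columns, satisfy
\begin{equation}\label{eq:dual}
\textstyle\sum_{i=1}^4Y_iu_iu_i^T=-\tfrac25I .
\end{equation}
If $x\mapsto Hx$ had a positive margin, then the line $I$ would give $\operatorname{Re}\tr H>0$. But the devices would give
\[
0<\textstyle\sum_i\ip{Hu_i}{Y_iu_i}=-\tfrac25\operatorname{Re}\tr H .
\]

Moreover, define the positive semidefinite matrix $L$ by $L_{ik}=\frac52(Y_iu_i)^TY_ku_k$. By \eqref{eq:dual}, $\diag(Y_i)+L\otimes I$ annihilates $(u_1,\dots,u_4)$. So these devices cannot be certified by any test that uses only the positive semidefiniteness of the graph Laplacian.

\emph{The exponent cannot be $2$.} Suppose that $\xi$ has exponent $2$ and a positive margin at $\omega=0$. The library is invariant under conjugation by the signed permutation matrices $S$. Averaging the maps $S^T\xi(Sx)$ preserves \eqref{eq:margin} and the strict positivity of its left side, so we may assume that $\xi(Sx)=S\xi(x)$. Then $\xi(t,0)=(ht,0)$ and $\xi(0,t)=(0,ht)$ for real $t$, and we may scale $\xi$ so that $\operatorname{Re}h=1$.

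Write $\operatorname{Re}\xi(u_1)=(\alpha,-\beta)$. Apply \eqref{eq:margin} to the device $Y_1$ at $u_1$, to the line $\diag(1,\kappa)$ between $u_1$ and $(0.9,0)$, and to the line $\diag(\kappa,1)$ between $u_1$ and $(0,-2.2)$. This gives
\[
\alpha<0.4\beta,\qquad\alpha\ge0.9-20\kappa\beta,\qquad\beta\le2.2+5\kappa\alpha .
\]
The first two inequalities give $\beta>2.23$, while the first and the third give $\beta<2.21$. This is a contradiction. By Theorem~\ref{thm:linear}(ii), admitting a single type of tap transformer therefore reduces the radius of this library to zero.

\section{Conclusions}\label{sec:concl}

Robust plug-and-play stability of multivariable networks has an exact component-wise test, in which the usual linear multiplier is replaced by a homogeneous nonlinear one. The linear test is exact for scalar devices and lines and for networks with three-winding transformers, and it is conservative in general. Three questions are not settled here. A library with radius zero may still have only stable nominal networks, and our test does not decide this boundary case. The proof uses lines of unrestricted weight, so it does not cover network classes with a prescribed bound on the line weights. Finally, we give no bound on the degree that is needed in Theorem~\ref{thm:poly}.

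\appendix

\subsection{Proof of Lemma~\ref{lem:mono}}\label{app:mono}

We start with an estimate for three points. Let $\eta$ be $\delta$-monotone on a set containing $y$ and two points $y_\pm\ne y$. Put $d_\pm=(y-y_\pm)/|y-y_\pm|$ and assume that $|d_++d_-|\le\delta$. Monotonicity gives
\[
\delta\big(|\eta(y)|-|\eta(y_\pm)|\big)\le\ip{\eta(y)}{d_\pm}+|\eta(y_\pm)| .
\]
Adding the two inequalities and using $\delta\le1$, we obtain
\begin{equation}\label{eq:three}
|\eta(y)|\le\tfrac2\delta\big(|\eta(y_+)|+|\eta(y_-)|\big).
\end{equation}

(i) Translate the domain so that $a=-b$, and subtract a constant so that $\eta(a)=0$. Then $|y|\le(2R+1)|b|$.

First let $|y|\le\rho:=\delta|b|/4$, and take $y_\pm=\pm b$. The vector $d_\pm$ lies within $2|y|/|b|$ of $\mp b/|b|$. So $|d_++d_-|\le\delta$, and \eqref{eq:three} gives $|\eta(y)|\le(2/\delta)|\eta(b)|$.

For any $y\ne0$, we may instead take $y_\pm=y/(1\pm j\tau)$ with $\tau=\delta/2$. Then
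\[
|y_\pm|=\frac{|y|}{\sqrt{1+\tau^2}},\qquad d_\pm=\frac{\tau\pm j}{\sqrt{1+\tau^2}}\,\frac y{|y|},
\]
so again $|d_++d_-|\le\delta$ and \eqref{eq:three} applies. By induction on $N$, every $y$ with $|y|\le\rho(1+\tau^2)^{N/2}$ satisfies $|\eta(y)|\le(4/\delta)^{N+1}|\eta(b)|$. The derivation uses a finite set $F$ of points that does not depend on $\eta$. The required $N$ depends only on $\delta$ and $R$.

(ii) By (i), if $\eta(a)=\eta(b)$ with $a\ne b$, then $\eta$ is constant. For continuity at $x$, fix a unit vector $u$ and put $a_k=x+2^{-k}u$. Monotonicity and a telescoping sum give
\[
\delta\sum_{k\ge0}|\eta(a_k)-\eta(a_{k+1})|\le\ip{\eta(a_0)-\eta(x)}{u},
\]
so the terms of the series tend to zero. By (i) with $R=4$, the oscillation of $\eta$ on the ball $|y-x|\le2^{-k}$ is at most $2K|\eta(a_k)-\eta(a_{k+1})|$. \hfill$\square$

\subsection{Proof of necessity in Theorem~\ref{thm:main}}\label{app:main}

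Let $r=r(\cL)>0$. It suffices to construct a multiplier with margin $r$. Fix a unit vector $x_0\in\C^m$, and put
\[
\ell(\xi)=\ip{\xi(x_0)}{Z_0x_0},\qquad\delta=\frac r{2\|Z_0\|}.
\]
For a set $S\subset\C^m$ containing $0$ and $x_0$, call a map $\xi$ \emph{$\epsilon$-admissible on $S$} if $\xi(0)=0$ and \eqref{eq:margin} holds whenever all terminal voltages lie in $S$. The difference of the two sides of \eqref{eq:margin} is concave and positively homogeneous in $\xi$. Hence admissible maps form a convex cone, which is closed under pointwise convergence.

\emph{Step 1: finite sets.} Let $S$ be finite and $0<\epsilon<r$. We claim that some $\epsilon$-admissible map on $S$ has $\ell(\xi)=1$.

Create one node for each $y\in S\setminus\{0\}$ and give it the voltage $y$. The point $0$ is the ground. Take an element $(B,Z')\in\cL_\epsilon$ and terminal voltages $x\in S^k$ with $Bx\ne0$, and attach the terminals to the corresponding nodes. Let $g\in(\C^m)^{S\setminus\{0\}}$ be the vector of currents that this element draws from the nodes. The set $G$ of all such vectors $g$ is compact.

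If $0$ were in the convex hull of $G$, then the coefficients of a finite convex combination would be the weights of a network in which the node voltages form a null vector of $M$ and all branch voltages are nonzero. This contradicts Lemma~\ref{lem:ground}. By separation there is therefore $\xi\in(\C^m)^{S\setminus\{0\}}$ with $\ip{\xi}{g}>0$ for all $g\in G$.

Regard $\xi$ as a map on $S$ with $\xi(0)=0$. Then $\ip{\xi}{g}=\ip{B\xi(x)}{Z'Bx}$. Minimizing over $Z'=Z+\Delta$ with $\|\Delta\|\le\epsilon$ gives \eqref{eq:margin}, with strict inequality, whenever $Bx\ne0$. If $Bx=0$, then \eqref{eq:margin} is trivial. The line $Z_0$ between $x_0$ and the ground gives $\ell(\xi)>0$, and we rescale.

\emph{Step 2: a priori bounds.} Let $\xi$ be $\epsilon$-admissible on $S$ with $\epsilon\ge r/2$. The inequality for the line $Z_0$ shows that $\eta=Z_0^*\xi$ is $\delta$-monotone on $S$. In particular $\delta|\eta(x_0)|\le\ell(\xi)$. Apply Lemma~\ref{lem:mono}(i) with $a=0$ and $b=x_0$, and recall that $Z_0$ is invertible. For each $y\in\C^m$ we obtain a finite set $F_y\ni0,x_0,y$ and a number $K_y\ge0$, both independent of $\xi$, $S$ and $\epsilon$, such that
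\begin{equation}\label{eq:apriori}
|\xi(y)|\le K_y\,\ell(\xi)\qquad\text{whenever }F_y\subset S .
\end{equation}

\emph{Step 3: the whole space.} By Tychonoff's theorem, the set $\mathcal B$ of all maps $\xi:\C^m\to\C^m$ with $|\xi(y)|\le K_y$ for all $y$ is compact under pointwise convergence. For finite $S\ni0,x_0$ and $\epsilon\in[r/2,r)$, let $\cK(S,\epsilon)$ consist of those $\xi\in\mathcal B$ that are $\epsilon$-admissible on $S$ and satisfy $\ell(\xi)=1$.

This set is closed. To see that it is nonempty, apply Step~1 to $\bigcup_{y\in S}F_y$, set the resulting map to zero outside $S$, and use \eqref{eq:apriori}. The sets $\cK(S,\epsilon)$ decrease as $S$ and $\epsilon$ increase. Hence their intersection $\cK$ is nonempty, compact and convex.

By \eqref{eq:apriori}, $\cK$ consists of exactly those maps that are $r$-admissible on $\C^m$ and have $\ell(\xi)=1$. Also by \eqref{eq:apriori}, every nonzero $r$-admissible map on $\C^m$ has $\ell(\xi)>0$. Lemma~\ref{lem:mono}(ii), applied to $Z_0^*\xi$, shows that every $\xi\in\cK$ is continuous and injective.

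\emph{Step 4: homogeneity.} For $c\in\C\setminus\{0\}$ define
\[
(T_c\xi)(x)=\bar c\,\xi(cx).
\]
These operators are linear and invertible, are continuous under pointwise convergence, and satisfy $T_cT_{c'}=T_{cc'}$. The inequality \eqref{eq:margin} for $T_c\xi$ at $x$ is the inequality \eqref{eq:margin} for $\xi$ at $cx$. So
\[
\Phi_c(\xi)=T_c\xi/\ell(T_c\xi)
\]
defines a continuous map of $\cK$ into itself.

We claim that any finitely many of the maps $\Phi_c$ have a common fixed point. Let $\cK'\subset\cK$ be nonempty, compact, convex and invariant under all $\Phi_c$; at the start, $\cK'=\cK$. By the Schauder--Tychonoff theorem, a given $\Phi_{c_1}$ has a fixed point in $\cK'$. This point is an eigenvector of $T_{c_1}$ with some eigenvalue $\lambda>0$. The set $\{\xi\in\cK':T_{c_1}\xi=\lambda\xi\}$ is again nonempty, compact and convex. It is fixed pointwise by $\Phi_{c_1}$, and it is invariant under all $\Phi_c$ because the operators $T_c$ commute. Repeating this argument proves the claim.

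The fixed point sets are closed, so by compactness one $\xi\in\cK$ is fixed by all $\Phi_c$. Thus $T_c\xi=\chi(c)\xi$ with $\chi(c)=\ell(T_c\xi)>0$. The function $\chi$ is multiplicative, and it is continuous because $\xi$ is. Therefore $\chi(c)=|c|^p$ for some real $p$, which is \eqref{eq:hom}. Finally, $|\xi(tx_0)|=t^{p-1}|\xi(x_0)|$ must tend to $0$ as $t\downarrow0$, so $p>1$. Hence $\xi$ is a multiplier with margin $r$. \hfill$\square$

\subsection{Proof of Theorem~\ref{thm:poly}}\label{app:poly}

Assume (ii). By compactness, \eqref{eq:poly} also holds with some $\epsilon'>\epsilon$ in place of $\epsilon$. Since $\|D\zeta(x)\|=O(|x|^{p-2})$ and $p>1$, we have
\[
\zeta(x)-\zeta(y)=\int_0^1D\zeta\big(y+t(x-y)\big)(x-y)\,dt
\]
for all $x\ne y$, even if the segment passes through $0$. Integrating \eqref{eq:polyZ} shows that $\zeta$ is injective and satisfies \eqref{eq:margin} with $\epsilon'$ for every line. For devices, \eqref{eq:margin} follows from \eqref{eq:polyY} by homogeneity. Theorem~\ref{thm:main} gives $r(\cL)\ge\epsilon'>\epsilon$.

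Assume (i), and fix $\epsilon'$ with $\epsilon<\epsilon'<r=r(\cL)$. Let $\xi$ be a multiplier with margin $r$ and exponent $p$.

\emph{Smoothing.} For $g\in GL_m(\C)$ put $\xi_g(x)=g^*\xi(gx)$. This is again a multiplier with exponent $p$, and
\[
\ip{B\xi_g(x)}{ZBx}=\ip{B\xi(gx)}{gZg^{-1}B(gx)} .
\]
Hence $\xi_g$ has margin at least
\[
\big(r-\max_Z\|gZg^{-1}-Z\|\big)\big/\big(\|g\|\,\|g^{-1}\|\big)
\]
whenever this number is positive. It exceeds $\epsilon'$ for all $g$ in a neighborhood of $I$. Let $\varphi$ be a smooth probability density with respect to Haar measure, compactly supported in this neighborhood, and put
\[
\tilde\xi(x)=\int\xi_g(x)\varphi(g)\,dg .
\]
Then $\tilde\xi$ satisfies \eqref{eq:hom} and, by concavity, it satisfies \eqref{eq:margin} with $\epsilon'$. Also $\ip{\tilde\xi(x)}{Z_0x}>0$ for $x\ne0$, so $\tilde\xi$ vanishes only at $0$.

The map $\tilde\xi$ is smooth away from $0$. Indeed, near a point $y\ne0$ write $x=hy$ with $h=I+(x-y)y^*/|y|^2$. Invariance of Haar measure gives
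\[
\tilde\xi(x)=(h^*)^{-1}\int g^*\xi(gy)\,\varphi(gh^{-1})\,dg ,
\]
which depends smoothly on $h$.

\emph{Strict inequalities.} Differentiating \eqref{eq:margin} for a line gives
\[
\ip{D\tilde\xi(x)v}{Zv}\ge\epsilon'\,|D\tilde\xi(x)v|\,|v|,\qquad x\ne0 .
\]
Thus $v\mapsto Z_0^*D\tilde\xi(x)v$ is $\delta$-monotone with $\delta=\epsilon'/\|Z_0\|$. It is nonconstant, since $D\tilde\xi(x)x=(p-1)\tilde\xi(x)\ne0$. By Lemma~\ref{lem:mono}(ii) it is injective. So $|\tilde\xi(x)|$ and $|D\tilde\xi(x)v|$ are bounded away from zero on unit vectors. Consequently $\tilde\xi$ satisfies \eqref{eq:poly}, and so does every map whose values and first derivatives on the unit sphere are close enough to those of $\tilde\xi$.

\emph{Approximation.} Approximate $\tilde\xi$ in $C^1$, on a neighborhood of the sphere, by a polynomial map $Q$ in $x$ and $\bar x$. The average
\[
Q_0(x)=\frac1{2\pi}\int_0^{2\pi}e^{-j\theta}Q(e^{j\theta}x)\,d\theta
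\]
approximates $\tilde\xi$ equally well, by \eqref{eq:hom}. It has the form $Q_0=\sum_{l=0}^dP_l$ with $P_l\in\mathcal P_l$. Put
\[
P=\textstyle\sum_{l=0}^d|x|^{2(d-l)}P_l\in\mathcal P_d .
\]
Then \eqref{eq:zeta} becomes $\zeta(x)=|x|^{p-1}Q_0(x/|x|)$, while $\tilde\xi(x)=|x|^{p-1}\tilde\xi(x/|x|)$. Hence $\zeta$ satisfies \eqref{eq:poly} if the approximation is good enough. By \eqref{eq:Dzeta}, these strict inequalities persist when $p$ is moved to a nearby rational number. \hfill$\square$

\end{document}
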